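# Network Uncertainty and Equilibrium Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network games with strong complementarities can have many equilibria, whether agents know the entire network or share a known degree distribution. We show that this multiplicity disappears when agents must infer the density of the network from the links they see. Links form with heterogeneous propensities and an unknown common density. Payoffs are commonly known, and extreme actions are optimal in very sparse and very dense networks. If expected degrees are large and no single link is likely, every agent has an essentially unique rationalizable strategy. The bound is uniform over population sizes and network geometries, and its dependence on degree is optimal when agents see only their own links. With bilinear peer effects, play approximates the potential maximizer of the realized network, uniformly over depths of observation at which neighborhoods are tree-like. A finite-support prior, or public disclosure of the density, can restore multiplicity.

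**JEL Classifications:** C72, D82, D85

**Keywords:** Network Games, Incomplete Information, Equilibrium Selection, Global Games, Higher-Order Beliefs

## 1 Introduction

People deciding whether to adopt a technology or join a protest care about what their friends will do. They typically know little about the network beyond those friends (Breza, Chandrasekhar and Tahbaz-Salehi, 2018). When peer effects are strong, neither standard model of such decisions makes a definite prediction. Under complete information, high and low activity can both be equilibria of the same network. Degree-based models simplify the equilibrium set, which was one reason for developing them (Galeotti et al., 2010), but they retain multiple equilibria and tipping points (Jackson and Yariv, 2007).

Chaudhuri, Jackson, Sarangi and Tzavellas (2026) identify a force missing from both models. An agent with many friends infers that the network is dense, expects her friends to infer the same, and so on. They study this force in a linear-quadratic game whose peer effects are weak enough to make best responses a contraction. Equilibrium is then unique under every information structure.

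In this paper we show that when peer effects are strong, the same inference *determines which equilibrium is played*. An agent's neighborhood is a private signal of density. Agents who see very dense neighborhoods choose high actions regardless of what others do. Agents who see slightly sparser ones think that many of their friends are in that position, and follow them. A similar argument starts from very sparse neighborhoods, and the two arguments meet.

Our first result establishes essential uniqueness for general games of strategic complements. Agents may have different nonlinear payoffs and different action sets. When they see only their own links, the matrix of link propensities is arbitrary, provided that expected degrees are large and individual links are unlikely. The prediction holds for each agent and does not depend on the prior over density.

Our second result identifies the prediction when peer effects are bilinear. Agents approximately play the equilibrium that maximizes the potential of the realized network, although none of them knows that network. The error bound does not depend on how far they see, as long as their neighborhoods are tree-like. In a sufficiently large sparse society, therefore, no fixed depth of knowledge brings back the complete-information equilibrium set.

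Our third result allows an arbitrary prior over the propensities themselves, with general private information about them. An example shows that our rate is optimal and that a continuum of possible densities is essential.

### Related Literature

The contagion logic is that of global games (Carlsson and van Damme, 1993; Morris and Shin, 2003). Frankel, Morris and Pauzner (2003) prove limit uniqueness for a fixed supermodular game as additive, independent noise about payoffs vanishes. They also show that potential maximizers are selected. Our Lemma 2 adapts their argument of translating a strategy profile. Leister, Zenou and Zhou (2022) characterize global-game selection on a fixed, commonly known network with noisy payoff signals.

Our model has no payoff state and no added signals. The random object that determines who interacts with whom is also the only source of information. Types are labeled graphs, the types of friends overlap, and signals become precise only as the number of heterogeneous players grows. Limit theorems for a fixed game therefore do not apply, and we need bounds that are uniform across games.

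Pęski (2021), building on Morris (2000), obtains a unique average outcome in random-utility coordination games on certain lattice-like networks, while multiplicity persists on others. Rospuskova, Tamuz and Zhang (2026) study agents on a known network who share signals about a binary state up to a given radius. They give geometric conditions for a network version of common learning (Cripps et al., 2008). Like their self-sustaining events, our regular types are a network version of the evident events of Monderer and Samet (1989); see also Kets (2011). Vasconcelos and Touri (2025) study threshold equilibria with Poisson signals of a payoff state. De Sinopoli, Ferraris and Meroni (2026) obtain selection from uncertainty about population size.

Section 2 presents the model, and Section 3 gives the main results and the example. Section 4 explains the mechanism. Section 5 allows general network priors, and Section 6 concludes. Proofs are in the appendices.

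## 2 Model

### 2.1 Networks

The set of agents is $N=\{1,\dots,n\}$. A symmetric nonnegative matrix $w$ with zero diagonal records their *link propensities*. Write
$$w_i=\sum_j w_{ij},\qquad d=\min_i w_i\ge 3,\qquad \bar w=\max_{i,j}w_{ij}.$$

Nature draws a *density* $\theta\in[\theta_0,1]$, where $\theta_0>0$. Its prior has a strictly positive Lipschitz probability density $\mu$. Given $\theta$, the undirected links $g_{ij}\in\{0,1\}$ form independently with probabilities
$$p_{ij}(\theta)=\frac{\theta w_{ij}}{1+\theta w_{ij}}.$$
This is the logit model of link formation with an unknown intercept. It includes Erdős–Rényi networks, block models, spatial models and models with heterogeneous expected degrees.

### 2.2 Payoffs

Agent $i$ chooses $a_i$ from a compact set $A_i\subset[0,1]$ with least element $\underline a_i$ and greatest element $\bar a_i$. Her payoff $u_i(a_i,y_i)$ is continuous on $A_i\times\mathbb R_+$, where
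$$y_i=\frac1{w_i}\sum_j g_{ij}a_j .$$
Since $w_i$ is a known constant, $y_i$ is total peer activity in convenient units. The density does not enter payoffs.

**Assumption 1.** There are constants $\Lambda\ge1$ and $\theta_0<y_-\le y_+<\alpha$ such that, for every $i$:

(i) *Complementarity.* For $a'>a$ and $y'>y$,
$$1\le\frac{u_i(a',y')-u_i(a,y')-u_i(a',y)+u_i(a,y)}{(a'-a)(y'-y)}\le\Lambda .$$

(ii) *Baseline activity.* $w_i^{-1}\sum_j w_{ij}\underline a_j\ge\alpha$.

(iii) *Extreme incentives.* $\underline a_i$ is optimal against $y_-$, and $\bar a_i$ is optimal against $y_+$.

Part (ii) holds if minimal effort is at least $\alpha$. It also holds in an adoption game in which a share $\alpha$ of everyone's potential friends are committed adopters. Parts (ii) and (iii) give the usual dominance regions. Best responses may be arbitrarily steep or discontinuous.

### 2.3 Types and Information

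We use the information structure of Chaudhuri et al. (2026). Fix a depth $m\ge0$, and let $N_i^m$ be the set of agents within distance $m$ of $i$ in $g$. Agent $i$'s type $t_i$ consists of the rows of $g$ indexed by $N_i^m$. Thus she sees only her own links when $m=0$, and also her friends' links when $m=1$. Everything except $\theta$ and $g$ is common knowledge.

When $m=0$ we make no further assumption. Deeper observation requires one.

**Assumption 2.** If $m\ge1$, then $w$ has an eigenvector with all entries in $[1,K]$, and its eigenvalue $\rho$ satisfies $\rho^{2m+2}\bar w\le1$.

The first condition makes agents' ex ante centralities comparable. The second makes observed neighborhoods trees with high probability. For an Erdős–Rényi network with given $d$ and $m$, both hold once $n$ is large.

Our error bounds are stated in terms of
$$\eta=\begin{cases}\sqrt{(\log d)/d}+\bar w&\text{if }m=0,\\ \rho^{-1/8}&\text{if }m\ge1.\end{cases}$$
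The letters $C$ and $c$ denote positive constants that depend only on $\mu,\Lambda,\alpha,y_\pm$ and, when $m\ge1$, on $K$. A constant written $C_m$ may also depend on $m$. No constant depends on $n$, or in any other way on $w$ or the payoffs.

### 2.4 Equilibrium

A strategy maps types to actions, and an equilibrium is a pure Bayesian Nash equilibrium. We call a strategy *rationalizable* if it survives iterated deletion of strictly dominated actions, type by type.

Treating each type as a player gives a supermodular game with finitely many players, compact real action sets and continuous payoffs. Such a game has a least and a greatest equilibrium, and every rationalizable strategy lies between them (Milgrom and Roberts, 1990, Theorem 5).

## 3 Equilibrium Uniqueness and Selection

### 3.1 Uniqueness

**Theorem 1.** *Under Assumptions 1 and 2, there are nondecreasing functions $\beta_i:\mathbb R\to A_i$, which do not depend on the prior, with the following property. For $\delta=C_m\eta$, every rationalizable profile satisfies*
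$$\Pr\big(\beta_i(\theta-\delta)\le a_i(t_i)\le\beta_i(\theta+\delta)\,\big|\,\theta\big)\ge1-\delta\qquad\text{for all }i\text{ and }\theta. \tag{1}$$
*In particular, any two rationalizable strategies of agent $i$ satisfy $\mathbb E|a_i(t_i)-a_i'(t_i)|\le C\delta$.*

Each agent's behavior is thus determined by the density, except near points where her action jumps. The degrees needed for a given accuracy do not grow with the population, so the theorem applies to sparse networks.

**Remark 1.** The prior may put nearly all its mass near one density. This changes the constant, but not the functions $\beta_i$. An arbitrarily slight doubt about density produces selection once $\eta$ is small enough.

### 3.2 The Selected Equilibrium

Suppose now that peer effects are bilinear:
$$u_i(a_i,y_i)=v_i(a_i)+a_iy_i. \tag{2}$$
Up to units, this is the interaction in Ballester, Calvó-Armengol and Zenou (2006), but $v_i$ need not be quadratic or concave. Adoption decisions and fixed costs are allowed.

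The complete-information game on $g$ has the weighted potential
$$\Phi_g(a)=\sum_iw_iv_i(a_i)+\tfrac12\sum_{i,j}g_{ij}a_ia_j .$$
Let $\hat a(g)$ be any maximizer. It is one of the possibly many Nash equilibria of that game. Let $a^*(\theta)$ maximize the same expression with $\theta w_{ij}$ in place of $g_{ij}$. We measure distance by $\|a\|=\sum_i\pi_i|a_i|$, where $\pi_i=w_i/\sum_jw_j$.

**Theorem 2.** *Under Assumptions 1 and 2 and payoffs (2), every rationalizable profile satisfies*
$$\mathbb E\|a-a^*(\theta)\|+\mathbb E\|a-\hat a(g)\|\le C\eta^{1/3}.$$
*The constant does not depend on the depth of observation $m$.*

Agents who know only their surroundings therefore approximately solve a global optimization problem on the realized network. The proof also shows that $a^*$ is nondecreasing. In an adoption game, the selected sets of adopters are nested and grow with density.

### 3.3 An Example

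Let $w_{ij}=d/(n-1)$ for $i\ne j$, with $n=d^2$, $m=0$ and $\theta\in[0.1,1]$. Each agent chooses low effort $1/2$ or high effort $1$ and receives $a_i(y_i-0.3)$. Assumption 1 holds with $\alpha=1/2$ and $y_\pm=0.3$.

The expected potential is convex in the number of agents who choose high effort, so it is maximized at a uniform profile. Its value at the uniform profile $a$ is proportional to $\theta a^2/2-0.3a$. Theorem 2 therefore predicts high effort above $\theta=0.4$ and low effort below.

To interpret this number, consider an agent whose degree $k$ is exactly at the cutoff. She thinks each friend is about equally likely to have a higher or a lower degree. She expects $y_i\approx\frac34k/d$, and so is indifferent at $k/d\approx0.4$.

**Proposition 1.** *In this example, the following hold as $d\to\infty$.*

*(i) Under complete information, for each $\theta\in(0.3,0.6)$, both uniform profiles are equilibria with probability tending to one.*

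*(ii) Replace $\mu$ by a fixed prior with finite support. Assign an effort to each point of the support, using low effort only below $0.6$ and high effort only above $0.3$. Then there is an equilibrium in which each agent plays the assigned effort with probability tending to one.*

*(iii) Under the continuous prior, no nondecreasing $\beta_i$ satisfies (1) with $\delta<c\sqrt{(\log d)/d}$.*

Part (iii) shows that the rate in Theorem 1 is optimal for $m=0$. Part (ii) covers homogeneous beliefs, as well as the two-density prior in the leading example of Chaudhuri et al. (2026). With finitely many densities, agents come close to common knowledge of the true one, as in Cripps et al. (2008), and contagion cannot pass between densities.

Part (ii) also covers a public announcement of $\theta$. When $\theta\in(0.3,0.4)$, the announcement makes high effort sustainable. When $\theta\in(0.4,0.6)$, it creates a low-effort equilibrium that network uncertainty had eliminated.

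## 4 Belief Hierarchies and Contagion

### 4.1 Neighborhoods as Signals

For a set $S$ of unordered pairs of agents, let
$$M_S(\theta)=\sum_{e\in S}p_e(\theta),\qquad V_S(\theta)=\sum_{e\in S}p_e(\theta)(1-p_e(\theta)).$$
Agent $i$ observes the set $S_i$ of pairs with an endpoint in $N_i^m$. Let $D_i$ be the number of links among them. The event that she has type $t_i$ specifies exactly these pairs. Its likelihood is therefore proportional to $\theta^{D_i}/\prod_{e\in S_i}(1+\theta w_e)$. Given $(\theta,t_i)$, the other pairs remain independent with probabilities $p_e(\theta)$.

Her maximum likelihood estimate $\hat\theta_i\in[0,\infty]$ solves $M_{S_i}(\hat\theta_i)=D_i$. Its precision depends on $\theta$, because agents in denser networks see more. A change of scale removes this dependence to first order. Define
$$z(\theta)=\frac{2}{m+1}\theta^{(m+1)/2},\qquad x_i=z(\hat\theta_i),\qquad W_i=(w^{m+1}\mathbf 1)_i,\qquad\sigma_i=W_i^{-1/2}.$$
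Then $x_i$ is approximately $z(\theta)+\sigma_i\xi$. Throughout, $\xi$ denotes a standard normal variable.

### 4.2 A Gaussian Benchmark

For a profile $b$ of nondecreasing functions $b_i:\mathbb R\to A_i$, extended to $\pm\infty$ by limits, let
$$h_j(x)=\mathbb E\,b_j(x+\sigma_j\xi),\qquad H_i(x)=\frac1{w_i}\sum_jw_{ij}h_j(x).$$
Each $H_i$ is nondecreasing and uniformly continuous, with values in $[\alpha,1]$.

A *schedule* is a nondecreasing function $\Theta:\mathbb R\to\mathbb R_+$ with $\Theta(-\infty)<y_-$ and $\Theta(\infty)\ge1$. We say that $b$ *solves* $\Theta$ if
$$b_i(x)\in\arg\max_{a\in A_i}\mathbb E\,u_i\big(a,\Theta(x)H_i(x+\sigma_i\xi)\big)\qquad\text{for all }i\text{ and }x\in\mathbb R.$$

Solutions exist. Start from $b_i\equiv\bar a_i$, and let the agents take turns switching to their greatest best responses. By complementarity, the profiles decrease and remain nondecreasing in $x$. By continuity, their limit is a solution, which we call the *upper solution*. Starting from $\underline a_i$ and using least best responses gives the *lower solution*.

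### 4.3 Regular Types

A normal approximation for most types is not enough. Contagion takes many rounds, and a rare set of unusual types could eventually affect everyone. We need typical types who also believe that their friends are typical in the same sense.

Fix $I=[\theta_1,\theta_2]$ with $\theta_0<\theta_1<y_-$ and $y_+/\alpha<\theta_2<1$. Let $\operatorname{dist}(X\mid\cdot)$ be the supremum distance between the conditional distribution function of $X$ and that of $\xi$. Put
$$\kappa_{ij}=\operatorname{dist}\big((x_j-z(\theta))/\sigma_j\mid\theta,t_i\big).$$
The *test vectors* of a profile $b$ are $\mathbf 1$, $(\underline a_j)_j$, and $(h_j(x))_j$ for $x\in[-\infty,\infty]$.

**Lemma 1.** *Suppose $\eta\le c$. For every nondecreasing profile $b$, there are sets $R_i$ of* regular types *with the following properties. The constants do not depend on $b$.*

*(R0) $\Pr(t_i\in R_i,\ |\hat\theta_i-\theta|\le C\eta\mid\theta)\ge1-C\eta$ for all $i$ and $\theta$.*

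*(R1) If $t_i\in R_i$, then $\hat\theta_i\le2$, and every test vector $f$ satisfies $\big|w_i^{-1}\sum_j(g_{ij}-\hat\theta_iw_{ij})f_j\big|\le C\eta$.*

*If $t_i\in R_i$ and $\hat\theta_i\in I$, then in addition:*

*(R2) $\operatorname{dist}\big((z(\theta)-x_i)/\sigma_i\mid t_i\big)\le C\eta$.*

*(R3) $\mathbb E\big[w_i^{-1}\sum_jg_{ij}\big(\mathbf 1\{t_j\notin R_j\}+\kappa_{ij}\big)\,\big|\,t_i\big]\le C\eta$.*

*(R4) The type $t_i$ determines $S_j$ for every friend $j$, and each pair outside $S_i$ lies in at most two of these sets.*

The next lemma transfers bounds from the Gaussian benchmark to the network game.

**Lemma 2.** *There is a constant $C_0$ such that the following holds for $\eta\le c$. Let $b$ solve a schedule $\Theta$, let $R_i$ be the associated regular types, and let $a$ be rationalizable.*

*(i) If $\Theta(z(\theta))\le\theta-C_0\eta$ on $I$, then $a_i(t_i)\ge b_i(x_i)$ for all $t_i\in R_i$.*

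*(ii) If $\Theta(z(\theta))\ge\theta+C_0\eta$ on $I$, then $a_i(t_i)\le b_i(x_i)$ for all $t_i\in R_i$.*

The proof moves the benchmark profile in small steps. The same regular types and the same margin $C_0\eta$ serve at every step, so approximation errors do not accumulate along the belief hierarchy.

## 5 Incorporating General Network Priors

Common knowledge of $w$ and of the payoffs is not needed for uniqueness. Let $m=0$. Independently of $\theta$, Nature draws an *environment* $\omega$ from an arbitrary distribution on a finite set. The environment specifies a matrix $w(\omega)$ and the payoff functions, while action sets are fixed.

Besides her links, agent $i$ sees a signal $\omega_i$, which is a function of $\omega$. We require only that it determine her own payoff function and her own row of $w(\omega)$. Define $d$ and $\bar w$ by their worst cases across environments.

**Theorem 3.** *Suppose Assumption 1 holds in every environment with the same constants. Then there are nondecreasing functions $\beta_i(\omega_i,\cdot)$, independent of $\mu$, such that every rationalizable profile satisfies (1) conditional on each $(\theta,\omega)$, with $\delta=C\eta$.*

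This allows correlated private costs and uncertainty about who is popular or about the community structure elsewhere. For instance, take any prior over networks of acquaintances with large minimum degree, and any finite information structure in which agents know their own acquaintances. If acquaintances become active partners at a small, unknown common rate, the theorem gives essential uniqueness.

## 6 Concluding Remarks

We have shown that learning about the network from one's own position selects an equilibrium in games of strategic complements. With bilinear peer effects, the selection is the same across continuous priors and across depths of local observation.

The results require large degrees and dominance regions, and they give approximate rather than exact uniqueness. For $m\ge1$ they also require tree-like neighborhoods, and we have not optimized the exponents. It remains open what happens when agents see a substantial share of the network, or when small degrees allow cohesive groups to coordinate on what they all observe.

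## Appendix A. Proofs of Theorems

The theorems are trivial when $\eta$ is bounded away from zero, after enlarging the constants. We therefore assume throughout that $\eta$ is small. Lemma 1 is proved in Appendix B.

### Proof of Lemma 2

**Step 1: Approximating peer activity.** Fix $t_i\in R_i$ with $\hat\theta_i\in I$. For $\tau\in\mathbb R$, let $Y^\tau=w_i^{-1}\sum_jg_{ij}b_j(x_j-\tau)$. Let $\xi$ be the increasing function of $\theta$ that is standard normal given $t_i$. We claim that
$$\mathbb E\big[\,|Y^\tau-\hat\theta_iH_i(x_i-\tau+\sigma_i\xi)|\ \big|\ t_i\big]\le C\eta. \tag{3}$$

Condition on $(\theta,t_i)$, and expand each friend's $b_j(x_j-\tau)$ in the orthogonal basis of products of centered unobserved links. By (R4), each nonconstant basis function occurs in at most two expansions. By (R1), agent $i$ has at most $Cw_i$ friends. Hence the conditional variance of $Y^\tau$ is at most $C/w_i\le C\eta^2$.

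Each $b_j$ is monotone with values in $[0,1]$. So the conditional mean of $b_j(x_j-\tau)$ is within $\kappa_{ij}$ of $h_j(z(\theta)-\tau)$. By (R3) and (R1), the expected distance from $Y^\tau$ to $\hat\theta_iH_i(z(\theta)-\tau)$ is at most $C\eta$.

Finally, let $X=(z(\theta)-x_i)/\sigma_i$. Both $X$ and $\xi$ increase with $\theta$. For any nondecreasing $\varphi$ with values in $[0,1]$, conditional on $t_i$ we therefore have
$$\mathbb E|\varphi(X)-\varphi(\xi)|=\int_0^1\big|\Pr(\varphi(X)>s)-\Pr(\varphi(\xi)>s)\big|\,ds\le C\eta$$
by (R2). This proves (3).

**Step 2: Moving the profile.** We prove (i). It suffices to consider an equilibrium $a$. Call $\tau\ge0$ *valid* if $a_j(t_j)\ge b_j(x_j-\tau)$ for all regular types of all agents. Large $\tau$ are valid, because $\Theta(-\infty)<y_-$ and the $x_j$ of regular types are bounded.

Choose $\zeta>0$ such that every $H_i$ varies by at most $\eta$ on intervals of length $\zeta$. Suppose $\tau$ is valid, and let $\tau'=\max\{\tau-\zeta,0\}$. We show that $\tau'$ is valid. Finitely many repetitions then give validity of $0$.

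Fix $t_i\in R_i$. If $\hat\theta_i>\theta_2$, then (R1) gives $y_i\ge\alpha\theta_2-C\eta>y_+$, so $a_i(t_i)=\bar a_i$. If $\hat\theta_i<\theta_1$, then $\Theta(x_i-\tau')\le\theta_1<y_-$, so $b_i(x_i-\tau')=\underline a_i$. The required inequality holds in both cases.

Now let $\hat\theta_i\in I$. Validity of $\tau$ gives
$$y_i\ge Y^\tau-w_i^{-1}\sum_jg_{ij}\mathbf 1\{t_j\notin R_j\}.$$
By (3), (R3) and the choice of $\zeta$, there is a random variable $\mathcal E\ge0$ with $\mathbb E[\mathcal E\mid t_i]\le C_1\eta$ such that
$$y_i+\mathcal E\ \ge\ \hat\theta_iH_i(x_i-\tau'+\sigma_i\xi)\ \ge\ Y'+\alpha C_0\eta,$$
where $Y'=\Theta(x_i-\tau')H_i(x_i-\tau'+\sigma_i\xi)$. The constant $C_1$ does not depend on $C_0$.

Suppose that $a'=b_i(x_i-\tau')$ exceeds $a''=a_i(t_i)$. Put $G(y)=u_i(a',y)-u_i(a'',y)$. Since $b$ solves $\Theta$, we have $\mathbb E[G(Y')\mid t_i]\ge0$. Assumption 1(i) then gives
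$$\mathbb E[G(y_i)\mid t_i]\ge(a'-a'')(\alpha C_0-\Lambda C_1)\eta .$$
This is positive if $C_0>\Lambda C_1/\alpha$, contradicting the optimality of $a''$. So $\tau'$ is valid.

For (ii), call $\tau$ valid if $a_j(t_j)\le b_j(x_j+\tau)$ on regular types. Large $\tau$ are valid because $\alpha\Theta(\infty)>y_+$. If $\hat\theta_i<\theta_1$, then $y_i\le\theta_1+C\eta<y_-$, so $a_i=\underline a_i$. If $\hat\theta_i>\theta_2$, then $\alpha\Theta(x_i+\tau')>y_+$, so $b_i(x_i+\tau')=\bar a_i$. If $\hat\theta_i\in I$, the argument above applies with the inequalities reversed. ∎

### Proof of Theorem 1

Let $b$ be the upper solution of $\Theta_0(x)=z^{-1}(\max\{x,0\})$. Define $\beta_i(\theta)=b_i(z(\max\{\theta,0\}))$. Neither object depends on the prior.

The translate $b(\cdot-\tau)$ solves $\Theta_0(\cdot-\tau)$. On $[\theta_0/2,2]$, the derivative $z'$ lies between $1/C_m$ and $C_m$. So for a suitable $\tau=C_m\eta$, Lemma 2(i) applies to $b(\cdot-\tau)$, and Lemma 2(ii) applies to $b(\cdot+\tau)$.

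By (R0), with probability at least $1-C\eta$ given $\theta$,
$$b_i(x_i-\tau)\le a_i(t_i)\le b_i(x_i+\tau)\qquad\text{and}\qquad|\hat\theta_i-\theta|\le C\eta.$$
The lower bound on $z'$ now gives (1). Finally, $\mathbb E[\beta_i(\theta+\delta)-\beta_i(\theta-\delta)]\le2\delta\sup\mu$ by monotonicity, which gives the last assertion. ∎

### Proof of Theorem 2

Put $\delta=\eta^{1/3}$ and $w_N=\sum_iw_i$. Define
$$q(a)=\frac1{2w_N}\sum_{i,j}w_{ij}a_ia_j,\qquad\phi_\theta(a)=\sum_i\pi_iv_i(a_i)+\theta q(a).$$
Then $a^*(\theta)$ maximizes $\phi_\theta$. We use this definition for all $\theta\ge0$.

**Step 1: Monotonicity.** By Assumption 1(ii), feasible profiles $a\ge a'$ satisfy $q(a)-q(a')\ge\alpha\|a-a'\|$. If $\theta'<\theta$ and $a^\circ=a^*(\theta')$, it follows that for every feasible $a$,
$$\phi_\theta(a^\circ\vee a)-\phi_\theta(a)\ \ge\ \phi_\theta(a^\circ)-\phi_\theta(a^\circ\wedge a)\ \ge\ \alpha(\theta-\theta')\,\|(a^\circ-a)_+\|. \tag{4}$$
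The first inequality is supermodularity. The second uses the optimality of $a^\circ$ at $\theta'$.

Taking $a=a^*(\theta)$ shows that $a^*$ is nondecreasing. For $\theta'>\theta$, the same inequalities hold with $\vee$ and $\wedge$ exchanged and with right side $\alpha(\theta'-\theta)\|(a-a^\circ)_+\|$.

**Step 2: The benchmark reaches the maximizer.** Let $b$ be the upper solution of $\Theta^-=(\Theta_0-C_0\eta)_+$. Let $b^0\ge b^1\ge\cdots$ be the sequence that defines it. We claim that for $\theta\in[\theta_0-\delta,1]$,
$$\big\|\big(a^*(\theta-3\delta)-b(z(\theta))\big)_+\big\|\le C\delta. \tag{5}$$

Put $a^\circ=a^*(\theta-3\delta)$, $\theta^\circ=\theta-2\delta$ and $J=[z(\theta-\delta),z(\theta)]$. Then $\Theta^-\ge\theta^\circ$ on $J$. Let $\sigma_{ij}^2=\sigma_i^2+\sigma_j^2$. For a profile $s$ of functions equal to $\underline a$ outside $J$, define
$$\Psi(s)=\int_{\mathbb R}\Big\{\sum_i\pi_i\big[v_i(s_i(x))-v_i(\underline a_i)\big]+\frac{\theta^\circ}{2w_N}\sum_{i,j}w_{ij}\big[s_i(x)\,\mathbb E s_j(x+\sigma_{ij}\xi)-\underline a_i\underline a_j\big]\Big\}dx.$$
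By the symmetry of $w$ and of the normal distribution, $\Psi$ depends on $s_i$ only through
$$\pi_i\int_J\big[v_i(s_i(x))+s_i(x)y(x)\big]dx,\qquad y(x)=\frac{\theta^\circ}{w_i}\sum_jw_{ij}\,\mathbb E s_j(x+\sigma_{ij}\xi).$$

Let $s^k$ equal $a^\circ\wedge b^k$ on $J$ and $\underline a$ elsewhere. Suppose that agent $i$ is updated at step $k$. For $x\in J$, the action $b_i^{k+1}(x)$ is optimal against an expected peer activity at least as large as the $y(x)$ generated by $s^k$.

Wherever $s_i^{k+1}(x)\ne s_i^k(x)$, we have $s_i^{k+1}(x)=b_i^{k+1}(x)<s_i^k(x)$. This reduction is weakly profitable against the larger peer activity, and hence against $y(x)$. Thus $\Psi(s^{k+1})\ge\Psi(s^k)$. By dominated convergence, $\Psi(s^\infty)\ge\Psi(s^0)$.

Every component of $s^0$ and $s^\infty$ has total variation at most $2$. Replacing each $\sigma_{ij}$ by zero therefore changes $\Psi$ by at most $C\bar\sigma$, where $\bar\sigma=\max_i\sigma_i$. Consequently,
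$$\int_J\big[\phi_{\theta^\circ}(a^\circ)-\phi_{\theta^\circ}(a^\circ\wedge b(x))\big]dx\le C\bar\sigma .$$
By (4) and the monotonicity of $b$, the left side of (5) is at most $C\bar\sigma/(\delta|J|)$.

If $m=0$, then $\bar\sigma\le\eta$ and $|J|\ge c\delta$. If $m\ge1$, Assumption 2 gives $\bar\sigma\le\sqrt K\rho^{-(m+1)/2}$, while $|J|\ge\delta(\theta_0/2)^{(m-1)/2}$. In both cases $\bar\sigma/|J|\le C\eta/\delta$, uniformly in $m$. Since $\eta/\delta^2=\delta$, this proves (5).

**Step 3: Transfer to the network game.** By Lemma 2(i) and (R0), $a_i(t_i)\ge b_i(z(\theta-\delta))$ with probability at least $1-C\eta$ given $\theta$. Hence (5) gives
$$\mathbb E\|(a^*(\theta-4\delta)-a)_+\|\le C\delta.$$

For the other direction, repeat Step 2 with the lower solution of $\Theta_0+C_0\eta$. Take $J=[z(\theta),z(\theta+\delta)]$, $\theta^\circ=\theta+2\delta$ and $a^\circ=a^*(\theta+3\delta)$. Let $s^k$ equal $a^\circ\vee b^k$ on $J$ and $\bar a$ elsewhere. Together with Lemma 2(ii), this gives
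$$\mathbb E\|(a-a^*(\theta+4\delta))_+\|\le C\delta.$$

Monotonicity gives $\mathbb E\|a^*(\theta+4\delta)-a^*(\theta-4\delta)\|\le C\delta$. Therefore $\mathbb E\|a-a^*(\theta)\|\le C\delta$.

**Step 4: The realized network.** Let $Z=\max_a|\Phi_g(a)/w_N-\phi_\theta(a)|$. The sum $\sum_{i<j}(g_{ij}-p_{ij}(\theta))a_ia_j$ is affine in each coordinate. Its largest absolute value on $[0,1]^n$ is thus attained at one of the $2^n$ vertices.

Bernstein's inequality and a union bound show that this maximum has expectation at most $C(\sqrt{nw_N}+n)$. Since $w_N\ge nd$ and $|p_{ij}(\theta)-\theta w_{ij}|\le\bar ww_{ij}$, we obtain $\mathbb EZ\le C\eta$.

The profile $\hat a(g)$ maximizes $\phi_\theta$ to within $2Z$. By (4) and its counterpart, both $\|(a^*(\theta-\delta)-\hat a)_+\|$ and $\|(\hat a-a^*(\theta+\delta))_+\|$ are at most $2Z/(\alpha\delta)$. Hence $\mathbb E\|\hat a-a^*(\theta)\|\le C\delta$, which completes the proof. ∎

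### Proof of Theorem 3

In the Gaussian benchmark, take the pairs $(i,\omega_i)$ as players. The test vectors and $H_i$ now depend on $\omega$, and each player also takes an expectation over $\omega$ given $\omega_i$. The construction of solutions and their translation property are unchanged.

The law of $i$'s links depends only on $(\theta,\omega_i)$. Given her full type, $\omega$ is therefore independent of $\theta$ and has law $\Pr(\cdot\mid\omega_i)$. Call her type regular if (R1) holds for a set of environments with probability at least $1-d^{-1/2}$ under this law.

Fix $\theta$ and $\omega_i$, and optionally condition on one specified link of $i$ being present. The proof of Lemma 1 for $m=0$ shows that, for each environment consistent with $\omega_i$, (R1) and $|\hat\theta_i-\theta|\le C\eta$ hold with probability at least $1-1/d$. By Fubini's theorem and Markov's inequality, her type is irregular with probability at most $d^{-1/2}\le\eta$. As in that proof, (R0) and (R2)–(R4) follow conditional on each $\omega$.

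Regular types satisfy (R1) for $\mathbf 1$ and $\underline a$, since these vectors do not depend on $\omega$. This covers the two extreme cases in the proof of Lemma 2. To obtain (3), apply Step 1 of that proof conditional on $\omega$ and then average. Environments in which (R1) fails contribute at most $Cd^{-1/2}$, because both terms in (3) are bounded. The rest of Lemma 2 and the proof of Theorem 1 now apply unchanged. ∎

## Appendix B. Omitted Proofs

We begin with two statistical facts.

Call a set $S$ of pairs *$\varepsilon$-calibrated for $i$ at $\theta$* if
$$|\sigma_i^2V_S(\theta)\theta^{-(m+1)}-1|\le\varepsilon\qquad\text{and}\qquad m+1\le\varepsilon\sqrt{V_S(\theta)}.$$

**Lemma 3.** *Let $\hat\theta$ solve $M_S(\hat\theta)=\sum_{e\in S}g_e$, and let $\varepsilon\le c$.*

*(a) Suppose $\hat\theta\in I$ and $S$ is $\varepsilon$-calibrated for $i$ at $\hat\theta$. Given the links in $S$, we have $\operatorname{dist}((z(\theta)-z(\hat\theta))/\sigma_i)\le C\varepsilon$. The posterior density of $\theta$ is at most $C\sqrt V e^{-cV(\theta-\hat\theta)^2}$, where $V=V_S(\hat\theta)$.*

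*(b) Suppose $S$ is $\varepsilon$-calibrated for $i$ at $\theta$, and put $V=V_S(\theta)$. Condition on $\theta$ and on the links in a set $S'\subset S$, where*
$$V_{S'}(\theta)\le\varepsilon V\qquad\text{and}\qquad\Big|\sum_{e\in S'}g_e-M_{S'}(\theta)\Big|\le\varepsilon\sqrt V.$$
*Then $\operatorname{dist}((z(\hat\theta)-z(\theta))/\sigma_i)\le C\varepsilon$.*

*Proof.* Let $\theta^\circ$ be the point of calibration. Define the increasing functions
$$\psi_1(u)=\frac{z(\theta^\circ e^{u/\sqrt V})-z(\theta^\circ)}{\sigma_i},\qquad\psi_2(u)=\frac{M_S(\theta^\circ e^{u/\sqrt V})-M_S(\theta^\circ)}{\sqrt V}.$$
With respect to $\log\theta$, the derivative of $M_S$ is $V_S$, and the derivative of $V_S$ is at most $V_S$ in absolute value. Thus $|\log\psi_2'(u)|\le|u|/\sqrt V$. Together with calibration, this gives
$$|\psi_k(u)-u|\le C\varepsilon(|u|+u^2)\qquad\text{for }|u|\le1/\varepsilon,\quad k=1,2.$$

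Let $F$ be the standard normal distribution function. Then $\sup_u|F(\psi_k(u))-F(u)|\le C\varepsilon$. This follows from the mean value theorem for $|u|\le c/\varepsilon$, and from monotonicity beyond that range. Applying $\psi_k$ or its inverse therefore changes $\operatorname{dist}$ by at most $C\varepsilon$.

For (a), put $u=\sqrt V\log(\theta/\hat\theta)$. The log-likelihood $\ell$, normalized by $\ell(0)=0$, has derivative $-\psi_2$. On the support of the prior, $|u|/\sqrt V$ is bounded. Hence
$$\ell(u)\le-cu^2\qquad\text{and}\qquad|\ell(u)+u^2/2|\le C|u|^3/\sqrt V.$$
The prior density of $u$, relative to its value at zero, is $1+O(|u|/\sqrt V)$. Its support contains $|u|\le c\sqrt V$. The unnormalized posterior is therefore within $C/\sqrt V$ of $e^{-u^2/2}$ in $L^1$, and is at most $Ce^{-cu^2}$. Normalizing and changing variables proves both claims.

For (b), put $\hat u=\sqrt V\log(\hat\theta/\theta)$. Then $\psi_2(\hat u)=(\sum_{e\in S}g_e-M_S(\theta))/\sqrt V$. The Berry–Esseen theorem, applied to the links outside $S'$, shows that this variable has $\operatorname{dist}\le C\varepsilon$. The same then holds for $\psi_1(\hat u)$. ∎

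**Lemma 4.** *Given $\theta$, with probability at least $1-1/d$, all test vectors satisfy*
$$\Big|\frac1{w_i}\sum_j(g_{ij}-\theta w_{ij})f_j\Big|\le C\eta. \tag{6}$$

*Proof.* Put $\eta_0=\sqrt{(\log d)/d}$. For every $m$ we have $\eta_0+\bar w\le C\eta$. For fixed $f\in[0,1]^n$, Bernstein's inequality gives
$$\Pr\Big(\Big|\sum_j(g_{ij}-p_{ij}(\theta))f_j\Big|>4\eta_0w_i\Big)\le2d^{-4}.$$
Choose at most $2+\sqrt d$ points of $[-\infty,\infty]$, including both endpoints, such that $H_i$ rises by at most $\eta_0$ between consecutive points. Apply the bound to $\mathbf 1$, to $\underline a$, and to $h(x)$ at these points. Monotonicity of each $h_j$ covers the other values of $x$. Replacing $p_{ij}(\theta)$ by $\theta w_{ij}$ costs at most $\bar w$. ∎

### Proof of Lemma 1 for $m=0$

For $\theta\le2$, both $M_{S_i}(\theta)$ and $V_{S_i}(\theta)$ equal $\theta w_i(1+O(\bar w))$. So (6) with $f=\mathbf 1$ implies $|\hat\theta_i-\theta|\le C\eta$, and then (6) implies (R1). Forcing one link to be present changes the left side of (6) by at most $1/w_i$.

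Let $R_i$ be the set of types satisfying (R1), with a constant large enough to absorb this change. Lemma 4 gives (R0). It also gives $\Pr(t_j\notin R_j\mid\theta,g_{ij}=1)\le1/d$.

The set $S_i$ is $C\eta$-calibrated for $i$ throughout $[\theta_0,1]$, so Lemma 3(a) gives (R2). Given $(\theta,t_i)$, the only known entry of a friend's row is the link to $i$. Lemma 3(b) therefore gives $\kappa_{ij}\le C\eta$, and (R3) follows. Finally, (R4) holds because each pair has two endpoints. ∎

### Proof of Lemma 1 for $m\ge1$

Assumption 2 implies $\rho^k/K\le(w^k\mathbf 1)_i\le K\rho^k$ for all $k$. Recall that $1/\rho=\eta^8$. For $\vartheta\in[\theta_0,1]$, put
$$\Gamma(\vartheta)=(\vartheta\rho)^{m+1},\qquad r(\vartheta)=\frac1{\eta\sqrt{\Gamma(\vartheta)}}.$$
Then $\Gamma^2\bar w\le1$. The *window* of $\vartheta$ is the set of $\theta\in[\theta_0,1]$ with $|\theta-\vartheta|\le r(\vartheta)$. Since $(m+1)r(\vartheta)\le C\rho^{-7/8}$, we have $(\theta/\vartheta)^{m+1}=1+O(\eta)$ in the window. All estimates below are uniform in $m$.

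**Step 1: Branches.** A *branch* is a rooted tree of depth at most $m+1$ whose vertices are labeled by agents. Let $Q_i^\vartheta$ be the following law on branches. The root is labeled $i$. Each vertex labeled $u$ at depth at most $m$ has a child labeled $v$ with probability $p_{uv}(\vartheta)$, independently across vertices and labels.

Let $L_\ell$ be the set of vertices at depth $\ell$, and let $k_u$ be the number of children of $u$. For a set $U$ of vertices of depth at most $m$, define
$$w(U)=\sum_{u\in U}w_u,\qquad\Delta_\vartheta(U)=\sum_{u\in U}(k_u-\vartheta w_u),\qquad\langle U\rangle_\vartheta=\frac{w(U)}{\eta^2\Gamma(\vartheta)}+\frac{|\Delta_\vartheta(U)|}{\eta\sqrt{\Gamma(\vartheta)}}.$$
A set with bounded $\langle U\rangle_\vartheta$ has little effect on an agent's estimate. This quantity is subadditive under disjoint unions and under removal of a subset. For $\theta$ in the window of $\vartheta$, we have $|\Delta_\theta(U)-\Delta_\vartheta(U)|\le r(\vartheta)w(U)$, and hence
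$$\langle U\rangle_\theta\le3\langle U\rangle_\vartheta. \tag{7}$$

Let $\mathcal G_0(\vartheta)$ consist of the branches satisfying the following conditions, where $i$ is the root's label.

(G1) $\langle L_\ell\rangle_\vartheta\le8^{\ell-m}$ for $0\le\ell<m$, and $|w(L_m)/(\vartheta^mW_i)-1|\le\eta$.

(G2) $|\Delta_\vartheta(L_m)|\le\sqrt{\Gamma(\vartheta)}/(5K\eta)$.

(G3) The indicators of the root's children satisfy (6) at $\vartheta$.

(G4) All labels are distinct.

Under (G1), there are at most $C\Gamma/\rho$ vertices of depth at most $m$. Under (G1) and (G2), there are at most $C\Gamma$ vertices in all.

**Step 2: These conditions are likely.** Put $\lambda=\vartheta\rho$. Under $Q_i^\vartheta$, we have $\mathbb E|L_\ell|\le K\lambda^\ell$. Also, $\mathbb Ew(L_\ell)$ lies between $(1+\bar w)^{-\ell}$ and $1$ times $\vartheta^\ell(w^{\ell+1}\mathbf 1)_i$. In particular, it is at most $C\lambda^{\ell+1}$.

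Reveal the branch one generation at a time. A vertex at depth $k$ contributes at most $C\lambda^{\ell-k+1}$ to the conditional mean of $w(L_\ell)$. Summing the variances of the martingale increments gives
$$\operatorname{Var}w(L_\ell)\le C\sum_{k=1}^\ell\lambda^k\lambda^{2(\ell-k+1)}\le C\lambda^{2\ell+1}.$$
Given $L_\ell$, the variable $\Delta_\vartheta(L_\ell)$ has variance at most $w(L_\ell)$, and its mean is at most $\bar ww(L_\ell)$ in absolute value. Hence $\mathbb E\Delta_\vartheta(L_\ell)^2\le C\lambda^{\ell+1}$.

By the inequalities of Markov and Chebyshev, the first part of (G1) fails with probability at most $C\eta^{-2}\sum_{k\ge1}(64/\lambda)^k\le C\eta^6$. The second part fails with probability at most $C\eta^6$, and (G2) with probability at most $C\eta^2$. By Lemma 4, (G3) fails with probability at most $K/\rho$.

For (G4), explore the branch one vertex at a time, stopping if either size bound from Step 1 is exceeded. Each explored vertex acquires a child with an existing label with probability at most $C\Gamma\bar w$. So the probability that (G1) and (G2) hold while (G4) fails is at most $C\Gamma^2\bar w/\rho\le C/\rho$.

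Altogether, there is a constant $C_2\ge1$ with $Q_i^\vartheta(\mathcal G_0(\vartheta)^c)\le C_2\eta^2$ for all $i$ and $\vartheta$.

**Step 3: Closing the conditions under beliefs.** Let $j$ be a child of the root. The branch reveals only the first $m$ generations, $T_j^-$, of $j$'s own branch $T_j$. For a family $\mathcal G=(\mathcal G(\theta))_\theta$, define
$$\chi_j(\mathcal G,\vartheta)=\frac1{2r(\vartheta)}\int_{\text{window of }\vartheta}Q_j^\theta\big(T_j\notin\mathcal G(\theta)\mid T_j^-\big)\,d\theta\ \in[0,1].$$
Let $\mathcal G_{k+1}(\vartheta)$ consist of the branches in $\mathcal G_0(\vartheta)$ such that
$$\frac1{w_i}\sum_{j\text{ child of the root}}\chi_j(\mathcal G_k,\vartheta)\le4C_2\eta^2. \tag{8}$$
By induction, these families decrease in $k$, and membership is measurable in $\vartheta$.

We claim that $Q_i^\vartheta(\mathcal G_k(\vartheta)^c)\le2C_2\eta^2$ for all $k$, $i$ and $\vartheta$. Assume this for $k$. For $\theta$ in the window of $\vartheta$, the relative entropy between the laws of $T_j^-$ under $\vartheta$ and under $\theta$ is at most
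$$Cr(\vartheta)^2\sum_{\ell<m}\mathbb Ew(L_\ell)\le C\eta^{-2}/\rho=C\eta^6.$$
By Pinsker's inequality, their total variation distance is at most $C\eta^3$.

Under $Q_i^\vartheta$, the left side of (8) therefore has mean at most $2C_2\eta^2+C\eta^3\le3C_2\eta^2$. The contributions of different labels $j$ are independent, so its variance is at most $1/w_i\le K\eta^8$. By Chebyshev's inequality, (8) fails with probability at most $K\eta^4\le C_2\eta^2$. Together with Step 2, this proves the claim for $k+1$.

Put $\mathcal G(\vartheta)=\bigcap_k\mathcal G_k(\vartheta)$. This set has $Q_i^\vartheta$-probability at least $1-2C_2\eta^2$. By monotone convergence, its members satisfy (8) with $\mathcal G$ itself in place of $\mathcal G_k$.

**Step 4: Regular types.** Suppose that the links observed by $t_i$ form a tree. Designate at most one friend of $i$ as her *parent*. Removing the parent's side of the tree leaves a branch rooted at $i$.

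For $1\le\ell\le m$, let $U_\ell$ be the set of vertices on the parent's side at distance $\ell$ from $i$. For these vertices, let $k_u$ be the degree minus one. If there is no parent, the sets $U_\ell$ are empty.

Call $t_i$ *regular* if it is such a tree and, for some designation and some *witness* $\vartheta$, the branch belongs to $\mathcal G(\vartheta)$ and
$$\langle U_\ell\rangle_\vartheta\le8^{\ell-m}\qquad\text{for }1\le\ell\le m. \tag{9}$$

Write $B=N_i^m$ and $B^\circ=B\setminus L_m$. Conditions (G1) and (9) alone imply
$$\langle B^\circ\rangle_\vartheta\le2,\qquad w(B)=\vartheta^mW_i(1+O(\eta))\ge\frac{\Gamma}{2K},\qquad|B|\le C\Gamma/\rho. \tag{10}$$
Both $|B|^2\bar w$ and $\bar ww(B)$ are bounded. Thus, for $\theta\le2$, both $M_{S_i}(\theta)$ and $V_{S_i}(\theta)$ equal $\theta w(B)+O(1)$. It follows that $S_i$ is $C\eta$-calibrated for $i$ throughout the window of $\vartheta$.

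The count $D_i$ is within one of $\sum_{u\in B}k_u$. By (G2) and (10),
$$|D_i-M_{S_i}(\vartheta)|\le\frac{\sqrt\Gamma}{5K\eta}+2\eta\sqrt\Gamma+O(1).$$
Moving $\vartheta$ by $r(\vartheta)/2$ changes $M_{S_i}$ by at least $\sqrt\Gamma/(4K\eta)-O(1)$. Hence $|\hat\theta_i-\vartheta|\le r(\vartheta)/2\le\eta$. Now (G3) gives (R1), since the parent contributes at most $1/w_i$. Lemma 3(a) gives (R2).

Any path of length at most $m$ from a friend $j$ uses only links observed by $i$. So $t_i$ determines $N_j^m$. Since the observed links form a tree, each vertex outside $N_i^m$ lies in $N_j^m$ for at most one friend $j$. This gives (R4).

For (R0), condition on $\theta$ and explore $g$ from $i$ in breadth-first order. Couple this exploration with $Q_i^\theta$ by using the same link variables for labels not yet present. The two agree until one of them creates an additional link to an existing label. As in Step 2, this happens within the size bounds with probability at most $C/\rho$. So with probability at least $1-C\eta^2$, the type is regular with witness $\theta$ and no parent. This proves (R0).

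**Step 5: Regular types expect regular friends.** Fix a regular $t_i$ with witness $\vartheta$ and $\hat\theta_i\in I$. Fix $\theta$ in the window of $\vartheta$, and a child $j$ of $i$. We show that
$$\Pr(t_j\notin R_j\mid\theta,t_i)+\kappa_{ij}\le2\,Q_j^\theta\big(T_j\notin\mathcal G(\theta)\mid T_j^-\big)+C\eta. \tag{11}$$
This is trivial if the probability on the right is one. Otherwise $T_j^-$ satisfies (G1) at $\theta$, because that condition depends only on $T_j^-$.

Designate $i$ as the parent of $j$, and use primes for the layers seen from $j$. Then
$$U_1'=\{i\},\qquad U'_{\ell+1}=U_\ell\cup(L_\ell\setminus L'_{\ell-1})\quad\text{for }1\le\ell<m.$$
By (7), (9) and (G1),
$$\langle U'_{\ell+1}\rangle_\theta\le(3+3+1)\,8^{\ell-m}\le8^{\ell+1-m}.$$
The change of root alters $k_i$ by at most one, so
$$\langle U_1'\rangle_\theta\le3\cdot8^{-m}+\frac1{\eta\sqrt{\Gamma(\theta)}}\le8^{1-m}.$$
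Thus (9) holds for $j$ with witness $\theta$. So do (10) and the calibration of $S_j$ for $j$ at $\theta$.

The only rows that $j$ sees and $i$ does not are those of $L'_m$. Couple these rows with the last generation under $Q_j^\theta(\cdot\mid T_j^-)$, using the same link variables for labels outside $N_i^{m+1}$. The probability that either process creates an additional link from $L'_m$ into $N_i^{m+1}$ is at most
$$2|L'_m|\,|N_i^{m+1}|\,\bar w\le C\Gamma^2\bar w/\rho\le C/\rho.$$
If this does not happen and $T_j\in\mathcal G(\theta)$, then by (G4) the links observed by $j$ form a tree, and $t_j$ is regular. This bounds the first term of (11).

For the second term, put $S'=S_j\cap S_i$ and $B'^\circ=N_j^m\setminus L'_m$. The set $S'$ consists of all pairs meeting $B'^\circ$, together with the pairs between $L'_m$ and $N_i^m\setminus B'^\circ$. The latter pairs contain no links, and their total propensity is at most $C\Gamma^2\bar w\le C$. Since $\langle B'^\circ\rangle_\theta\le2$, we obtain
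$$V_{S'}(\theta)\le C\eta^2\Gamma,\qquad\Big|\sum_{e\in S'}g_e-M_{S'}(\theta)\Big|\le C\eta\sqrt\Gamma.$$
Lemma 3(b) gives $\kappa_{ij}\le C\eta$, which proves (11).

Finally, by Lemma 3(a), the posterior density of $\theta$ is at most $C\sqrt\Gamma=C/(\eta\, r(\vartheta))$. The posterior mass outside the window is at most $Ce^{-c/\eta^2}$. Integrate (11), sum over children, and use (8). The parent contributes at most $2/w_i$. The left side of (R3) is therefore at most
$$\frac C\eta\cdot\frac1{w_i}\sum_{j\text{ child}}\chi_j(\mathcal G,\vartheta)+C\eta\le C\eta.$$
This proves (R3). ∎

### Proof of Proposition 1

(i) By Bernstein's inequality and a union bound, all degrees equal $(\theta+o(1))d$ with probability tending to one. Universal low effort then gives $y_i=\theta/2+o(1)<0.3$. Universal high effort gives $y_i=\theta+o(1)>0.3$.

(ii) For a support point $\theta$, let *class $\theta$* consist of the types whose degree $D_i$ satisfies $|D_i/d-\theta|\le\varepsilon$. Choose $\varepsilon$ small enough that the classes are disjoint.

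Up to a constant, the log-likelihood of $\theta'$ is $D_i\log\theta'-d\theta'+o(d)$. The function $\theta\log\theta'-\theta'$ is uniquely maximized at $\theta'=\theta$. So for small $\varepsilon$, uniformly over class $\theta$, the posterior probability of $\theta$ tends to one. The probability that a given friend is in the same class also tends to one.

Prescribe the assigned effort to each class, and let the remaining types play an equilibrium of the resulting supermodular game. A type in class $\theta$ with assigned effort $a$ expects $y_i=(D_i/d)a+o(1)$. For small $\varepsilon$ and large $d$, this makes $a$ strictly optimal. The profile is therefore an equilibrium, and each agent belongs to the true class with probability tending to one.

(iii) Suppose (1) holds with $\delta\le1/30$. With probability tending to one, low effort is dominant at $\theta=0.2$, and high effort is dominant at $\theta=0.7$. So $\beta_i$ jumps at some $\theta^*\in[0.2-\delta,\,0.7+\delta]$.

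By (1), agent $i$'s action is a test between $\theta^*-2\delta$ and $\theta^*+2\delta$ whose two error probabilities are each at most $\delta$. The relative entropy between the two laws of her row is at most $Cd\delta^2$. By the inequality of Bretagnolle and Huber (1979), the error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$, where $\mathrm{KL}$ is this relative entropy. Thus $2\delta\ge\frac12e^{-Cd\delta^2}$, which forces $\delta\ge c\sqrt{(\log d)/d}$. ∎
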